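# Intertwined diffusions without constant rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy, Le Jan and Li split a diffusion operator $B$ lying over a diffusion operator $A$ into horizontal and vertical parts, and represent the conditioned $B$-diffusion as a skew product. They assume that the symbol of $A$ has constant rank and that $A$ is along its image. We replace both assumptions by one condition, which is necessary and sufficient for every lift of $A$ through a submersion to split with coefficients that are smooth along the fibres, locally uniformly. This condition yields the skew product, and on compact manifolds it is equivalent to Lipschitz stability of the filter. It holds for all analytic and quasianalytic symbols and for generic smooth stochastic differential equations, with arbitrary drift. In every non-quasianalytic Denjoy–Carleman class, we show that the skew-product theorem fails, even when $A$ is a sum of squares satisfying Hörmander's condition.

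## 1. Setting and known results

A *diffusion operator* is a smooth semi-elliptic second-order operator that annihilates constants. The *covariance* of such an operator $A$ on $M$ is
$$a(df,df')=A(ff')-fAf'-f'Af,$$
also regarded as a map $a:T^*M\to TM$. Put $E_x=\operatorname{im}a_x$ and
$$|v|_x=\sup\{\xi(v):a_x(\xi,\xi)\le1\},\qquad v\in T_xM .$$
This is lower semicontinuous in $v$. It is finite exactly on $E_x$, where it is the norm of an inner product $\langle\cdot,\cdot\rangle_x$. In matrix notation $|v|_x=|a^{-1/2}v|$ on $E_x$. Throughout, inverses of singular matrices are Moore–Penrose inverses.

Let $p:N\to M$ be smooth. A *lift* of $A$ is a diffusion operator $B$ on $N$ with $B(f\circ p)=(Af)\circ p$ for all smooth $f$. Its covariance $g$ satisfies $Tp\,g\,Tp^*=a$, so Cauchy–Schwarz gives
$$|Tp\,g\phi|_{p(u)}^2\le g(\phi,\phi),\qquad \phi\in T_u^*N. \tag{1}$$
Following [ELL], define the horizontal lift $h_u:E_{p(u)}\to T_uN$ by $h(a\xi)=g\,Tp^*\xi$. Then $\phi(hv)=\langle Tp\,g\phi,v\rangle_{p(u)}$. The *vertical covariance* $g^V=g-h\,Tp\,g$ is symmetric and satisfies
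$$Tp\,g^V=0,\qquad g^V(\phi,\phi)=g(\phi,\phi)-|Tp\,g\phi|^2_{p(u)}\ge0. \tag{2}$$

A *splitting* is a decomposition $B=B^H+B^V$ into semi-elliptic operators such that $B^V(f\circ p)=0$ for all $f$, and $Tp$ is injective on the image of the covariance of $B^H$ at every point.

**Known results.** Elworthy, Le Jan and Li call $A$ *cohesive* if $a$ has constant nonzero rank and $A$ is along the subbundle $E$. Extending work of Elworthy–Kendall [EK] and Liao [L], they prove the following for cohesive $A$.

* Every lift has a canonical smooth splitting $B=A^H+B^V$ [ELL, Theorem 2.3.5].
* Given its projection, the $B$-diffusion solves an equation driven by that projection and by independent vertical noise [ELL, Theorem 4.8.1].
* If $B^V=0$, the $B$-diffusion is determined by its projection [ELL, Proposition 4.2.2].

For varying rank they derive a filtering equation, but none of these three conclusions.

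Crisan and Pardoux [CP] prove uniqueness for the filtering equations with observation noise of varying rank. See also [BFLZ, §3.6]. They assume from the outset a triangular SDE with locally Lipschitz coefficients, in which the noise coefficient of the observation does not depend on the signal. Section 8 shows that no such SDE need exist, even for analytic $B$. I know of no earlier splitting or skew-product theorem for general lifts of an operator of varying rank.

## 2. New results

Let $\mathcal S(A)$ be the module of smooth vector fields $Z$ on $M$ for which $x\mapsto|Z(x)|_x$ is locally bounded.

**Definition.** $A$ is *tame* if $\mathcal S(A)$ is closed under locally uniform convergence of all derivatives.

Tameness depends only on $a$.

When $p$ is a submersion we use adapted charts, in which $p(x,y)=x$. A Borel function on $N$ is *fibrewise smooth* if it is smooth in $y$ and all its derivatives $\partial_y^\gamma$, $|\gamma|\ge0$, are locally bounded in $(x,y)$. An operator is fibrewise smooth if its coefficients are. Continuity in $x$ cannot be required of a splitting, by the example in Section 8.

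Given smooth positive densities $\mu$ on $M$ and $\nu$ on $N$, define smooth vector fields $X,Y$ by
$$A=\tfrac12\operatorname{div}_\mu(a\,d\,\cdot)+X,\qquad B=\tfrac12\operatorname{div}_\nu(g\,d\,\cdot)+Y.$$
The condition $X\in\mathcal S(A)$ does not depend on $\mu$. It holds for every sum of squares of vector fields. In constant nonzero rank it is equivalent to cohesiveness.

Let $\pi_t^u$ denote the conditional law at time $t$ of the $B$-diffusion started at $u$, given its projected path. If $p(u)=p(u')$, we regard $\pi_t^u$ and $\pi_t^{u'}$ as functions of the same $A$-diffusion path. Write $\mathcal W_2$ for the quadratic Wasserstein distance.

**Theorem 1 (decomposition).** The following are equivalent.

(i) $A$ is tame.

(ii) Every lift of $A$ through a submersion has a fibrewise smooth splitting.

If $M$ is compact, they are also equivalent to:

(iii) For every compact submanifold $N$ of a Euclidean space and every lift through a submersion $p:N\to M$, there is a constant $C$ such that
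$$\mathbb E\,\mathcal W_2(\pi_t^u,\pi_t^{u'})^2\le e^{Ct}|u-u'|^2\qquad\text{for } t\ge0,\ p(u)=p(u').$$

A splitting is unique up to transferring a vertical vector field from one summand to the other. If $A$ is tame and $X\in\mathcal S(A)$, there is a canonical fibrewise smooth splitting, given by
$$B^Vf=\tfrac12\operatorname{div}_{\nu/\mu}(g^Vdf)+(Y-h\,Tp\,Y)f. \tag{3}$$
Here the divergence is taken on each fibre with the quotient density. This operator is independent of $\mu$ and $\nu$, and it agrees with that of [ELL] over every open set where the rank is constant and nonzero.

For the skew product, embed $M\subset\mathbb R^d$ and $N\subset\mathbb R^e$ as closed submanifolds. Regard $a$ and $g$ as matrices in the ambient coordinates, and put
$$c^{\alpha i}=g(du^\alpha,dp^i),\qquad \kappa=c\,a^{-1/2},\qquad \sigma=(g-\kappa\kappa^T)^{1/2},\qquad b^\alpha=Bu^\alpha .$$
Thus $\sigma^2$ is the matrix of $g^V$. For an $A$-diffusion $x$ with lifetime $\zeta$ and martingale part $m$, set
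$$w_t=\int_0^{t\wedge\zeta}a^{-1/2}(x_s)\,dm_s .$$
This martingale is an adapted functional of $x$. Before $\zeta$ it has $d\langle w\rangle=\Pi\,dt$, where $\Pi$ is the orthogonal projection onto $E_{x_t}$.

As in [ELL, Assumption S], we assume that the $B$-diffusion does not explode before its projection does.

**Theorem 2 (skew product).** Suppose that $A$ is tame and $p$ is a submersion, or that $a$ has constant rank and $p$ is any smooth map. Let $B$ be any lift of $A$. Let $x$ be an $A$-diffusion from $p(u_0)$, and let $\beta$ be an independent Brownian motion in $\mathbb R^e$. Then
$$du_t=\kappa(u_t)\,dw_t+\sigma(u_t)\,d\beta_t+b(u_t)\,dt,\qquad p(u_t)=x_t\quad(t<\zeta) \tag{4}$$
has a pathwise unique solution from $u_0$. This solution is a $B$-diffusion, and it is an adapted functional $\Phi(x,\beta)$.

Consequently, the conditional law of the $B$-diffusion given its projection $x$ is the law of $\Phi(x,\cdot)$ under Wiener measure. The $B$-diffusion is a function of its projection if and only if, almost surely, $g^V(u_t)=0$ for almost every $t<\zeta$.

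No condition is imposed on the drift of $A$.

Let $(L_j)$ be a positive sequence with $L_j/j!$ log-convex. The Denjoy–Carleman class $C\{L\}$ consists of the smooth functions with local bounds $|\partial^\gamma f|\le CR^{|\gamma|}L_{|\gamma|}$. It is *quasianalytic* exactly when $\sum L_{j-1}/L_j=\infty$. The choice $L_j=j!$ gives the real-analytic functions.

**Theorem 3 (tame operators).** $A$ is tame in each of the following cases.

(a) $a$ has constant rank.

(b) Near each point, in some smooth chart, the entries of $a$ belong to a quasianalytic Denjoy–Carleman class.

(c) $A=\frac12\sum_{j=1}^lX_j^2+X_0$, and the section $(X_1,\dots,X_l)$ of $\operatorname{Hom}(\mathbb R^l,TM)$ is transverse to the strata of constant rank.

By Thom's transversality theorem, (c) holds for a residual set of smooth $l$-tuples. In all three cases the lift $B$ need only be smooth.

**Theorem 4 (counterexample).** Let $C\{L\}$ be non-quasianalytic. There are an operator $A$ on $\mathbb T^4$ and a lift $B$ on $\mathbb T^4\times\mathbb T^2$, both with coefficients in $C\{L\}$, with the following properties.

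* Both are sums of squares of smooth vector fields, and $A$ satisfies Hörmander's bracket condition.
* $g^V\equiv0$, so $B=B+0$ is a smooth splitting.
* For the $B$-diffusion $u$ from the origin, every $t>0$, and every measurable $\Psi$,
$$\mathbb P\big(u|_{[0,t]}=\Psi(p\circ u)\big)=0.$$

Thus a diffusion with no vertical noise can have an atomless conditional law. Theorems 2–4 together give a sharp threshold:

> The skew-product theorem holds for all lifts through submersions with coefficients in $C\{L\}$ if and only if $C\{L\}$ is quasianalytic.

In particular it fails in every Gevrey class of order greater than one.

## 3. Tame operators

For compact $K\subset M$, let $\mathcal S_K$ consist of the elements of $\mathcal S(A)$ supported in $K$. Put $\|Z\|_*=\sup_x|Z(x)|_x$.

**Lemma 5.** $A$ is tame if and only if, for each compact $K$, there are $r$ and $C$ such that
$$\|Z\|_*\le C\|Z\|_{C^r}\qquad(Z\in\mathcal S_K). \tag{5}$$

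*Proof.* If $A$ is tame, $\mathcal S_K$ is a Fréchet space in the $C^\infty$ topology. The seminorm $\|\cdot\|_*$ is finite and lower semicontinuous on it, hence continuous by Baire's theorem. This gives (5).

Conversely, assume (5), and let $Z_n\in\mathcal S(A)$ converge to $Z$. For $\chi\in C_c^\infty(M)$, the numbers $\|\chi Z_n\|_*$ are bounded. Lower semicontinuity gives $\|\chi Z\|_*<\infty$, so $Z\in\mathcal S(A)$. ∎

By Lemma 5, tameness passes to open subsets. By its definition, it can be checked on an open cover.

**Lemma 6.** Let $A$ be tame. Let $Z(x,y)$ be a smooth family of vector fields on an open set $U\subset M$, with $Z(\cdot,y)\in\mathcal S(A|_U)$ for every $y$. Then each $|\partial_y^\gamma Z(x,y)|_x$ is locally bounded. Hence $a^{-1/2}Z$ is fibrewise smooth, and so is $\langle Z,Z'\rangle_x$ for any two such families.

*Proof.* Take $\chi\in C_c^\infty(U)$ with support $K$. Difference quotients of $\chi Z$ in $y$ lie in $\mathcal S_K$ and converge in $C^\infty$. By closedness and induction, $\chi\,\partial_y^\gamma Z(\cdot,y)\in\mathcal S_K$. Now (5) bounds its $\|\cdot\|_*$-norm locally uniformly in $y$. The last assertions follow because $a^{-1/2}$ is Borel and does not depend on $y$. ∎

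**Proof of Theorem 3.** We prove a more general criterion:

> $A$ is tame if, near each point, there are a chart and a smooth frame of $TM$ in which $C^{-1}a'\le a\le Ca'$, where $a'$ is a nonnegative matrix with entries in a quasianalytic class.

We use resolution of singularities in the following form, a consequence of Bierstone–Milman [BM, §4 and Theorems 5.9, 5.12]. Let $q\not\equiv0$ belong to a quasianalytic Denjoy–Carleman class on a connected open set $\Omega\subset\mathbb R^n$, and let $K\subset\Omega$ be compact. There are finitely many smooth maps $\varphi_i$ from a neighbourhood of $Q=[-1,1]^n$ into $\Omega$ such that the sets $\varphi_i(Q)$ cover $K$, and each $q\circ\varphi_i$ is a monomial times a nowhere vanishing smooth function. What follows is a variant of the standard division arguments based on this theorem.

Suppose $q\ge0$. Let $f$ be smooth with $|f|\le C_f\sqrt q$ locally, with no control on $C_f$. Fix $i$. Since $q\ge0$, the monomial has the form $z^{2\alpha}$. The function $F=f\circ\varphi_i$ is $O(|z^\alpha|)$ on $Q$, so $\partial_j^lF=0$ on $\{z_j=0\}$ whenever $l<\alpha_j$. Taylor's formula in each variable in turn gives
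$$|F(z)|\le|z^\alpha|\sup_Q|\partial^\alpha F| .$$
With $K'=\bigcup_i\varphi_i(Q)$, we obtain
$$|f|\le C\|f\|_{C^r(K')}\sqrt q\quad\text{on }K, \tag{6}$$
where $C$ and $r$ do not depend on $f$.

Apply (6) to $q(x,\xi)=\xi^Ta'(x)\xi$ and $f(x,\xi)=\xi\cdot Z_n(x)$, on the product of a small closed ball with the unit sphere. If $Z_n\in\mathcal S(A)$ converges to $Z$, the bound is uniform in $n$ and passes to $Z$. The case $q\equiv0$ is trivial. This proves the criterion, and hence (b).

For (a), choose a frame in which $a=\operatorname{diag}(I,0)$.

For (c), let $\mathbf X$ be the matrix with columns $X_1,\dots,X_l$. Near a point $x_0$, Gaussian elimination gives smooth invertible matrices $P,P'$ with $P\mathbf XP'=\operatorname{diag}(I,S)$ and $S(x_0)=0$. The Schur complement is a local defining map for the rank stratum. Transversality therefore says that the entries of $S$ have independent differentials at $x_0$, so they can be taken among the coordinates. In the frame given by $P$, the matrix of $a=\mathbf X\mathbf X^T$ is comparable to the polynomial matrix $\operatorname{diag}(I,SS^T)$. ∎

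## 4. The decomposition

We prove (i)⇒(ii) and the last paragraph of Theorem 1.

*Existence.* In an adapted chart, put $c^\alpha=Tp\,g\,dy^\alpha$. By (1), these families satisfy the hypothesis of Lemma 6. By (2), the only nonzero entries of $g^V$ are
$$g(dy^\alpha,dy^\beta)-\langle c^\alpha,c^\beta\rangle_x ,$$
and these are fibrewise smooth. Set $B^V=\frac12\operatorname{div}_{\nu/\mu}(g^Vd\,\cdot)$. This operator is vertical and fibrewise smooth. The covariance of $B-B^V$ is $g^H=h\,Tp\,g$. It is nonnegative by (2), and its image lies in $h(E)$, where $Tp$ is injective. So we have a splitting.

*Uniqueness.* Let $g_H,g_V$ be the covariances in any splitting. Verticality gives $g_V(Tp^*\xi,Tp^*\xi)=0$. Since $g_V\ge0$, we get $g_VTp^*=0$ and $Tp\,g_V=0$. Hence $g_HTp^*=g\,Tp^*$, so the image of $g_H$ contains $h(E)$. The vectors $g_H\phi$ and $h\,Tp\,g\phi$ both lie in that image and have the same projection. They are therefore equal. Thus
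$$g_V=g^V\quad\text{in every splitting}, \tag{7}$$
and two splittings differ by a vertical vector field.

*The canonical splitting.* Assume $X\in\mathcal S(A)$. In an adapted chart with Lebesgue densities, applying $B$ to functions of $x$ gives
$$Tp\,Y=X-\tfrac12\sum_\alpha\partial_{y^\alpha}c^\alpha .$$
By Lemma 6 this family takes values in $E$ and has locally bounded norm. So (3) makes sense, and the coefficients $Y^\alpha-\langle c^\alpha,Tp\,Y\rangle_x$ are fibrewise smooth.

Changing $\mu$ multiplies $\nu/\mu$ by a constant on each fibre, which has no effect. Replacing $\nu$ by $e^\psi\nu$ adds $\frac12g^Vd\psi$ to the first term of (3). It changes $Y$ by $-\frac12g\,d\psi$, and so adds $-\frac12g^Vd\psi$ to the second term. Thus (3) is independent of the densities and is globally defined.

Where the rank is constant, $H=h(E)$ is a smooth subbundle and $(B-B^V)f=\delta(df)$, with
$$\delta\phi=\tfrac12\operatorname{div}_\nu(g^H\phi)+\phi(h\,Tp\,Y).$$
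This vanishes on one-forms that annihilate $H$. So $B-B^V$ is a lift of $A$ along $H$, which characterises $A^H$ [ELL, §1.4]. ∎

## 5. The skew product

**Lemma 7.** Under the hypotheses of Theorem 2, $F=(\kappa,\sigma,b)$ is Borel and locally bounded. For each compact $K\subset N$ there is $C_K$ such that
$$|F(u)-F(u')|\le C_K|u-u'|\qquad\text{for }u,u'\in K,\ p(u)=p(u').$$

*Proof.* We use the theorem of Freidlin and Phillips–Sarason [SV, Theorem 5.2.3]: a nonnegative matrix function on Euclidean space with bounded second derivatives has a Lipschitz square root. The constant depends only on that bound and the dimensions. Multiplying by the square of a cutoff gives a local version.

If the rank is constant, $a^{-1/2}$ is smooth. Then $\kappa$ and $\sigma^2$ are smooth, and the lemma follows.

In the tame case, the rows $Tp\,g\,du^\alpha$ of $c$ satisfy the hypothesis of Lemma 6, by (1). Hence $\kappa$ and $\sigma^2$ are fibrewise smooth. In a small adapted chart, $F$ is therefore Lipschitz in $y$, uniformly in $x$. Cover $K$ by finitely many such charts. Sufficiently close pairs lie in a common chart, and boundedness of $F$ handles the other pairs. ∎

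**Proof of Theorem 2.**

*Step 1: a $B$-diffusion solves (4).* Let $u$ be a $B$-diffusion. Then $x=p(u)$ is an $A$-diffusion with the same lifetime. On $[0,\zeta)$ define the local martingale
$$v_t=u_t-u_0-\int_0^tb(u_s)\,ds-\int_0^t\kappa(u_s)\,dw_s .$$
We have $d\langle u,m\rangle=c\,dt$ and $c\Pi=c$. Therefore
$$d\langle v\rangle=\sigma^2dt,\qquad \langle v,m\rangle=0 .$$
Adjoin an independent Brownian motion $\beta'$, and put
$$\beta_t=\int_0^t1_{s<\zeta}\,\sigma^{-1}dv+\int_0^t(I-1_{s<\zeta}\,\sigma^{-1}\sigma)\,d\beta' .$$
By Lévy's theorem, $\beta$ is a Brownian motion. It satisfies $\langle\beta,m\rangle=0$. Also $\int\sigma\,d\beta=v$, since the difference has zero bracket. Thus (4) holds.

To see that $\beta$ is independent of $x$, take a deterministic compactly supported step function $\lambda$, and let
$$\mathcal E=\exp\Big(\int\lambda\cdot d\beta-\tfrac12\int|\lambda|^2dt\Big).$$
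By Girsanov's theorem and $\langle\beta,m\rangle=0$, the process $x$ still solves the martingale problem for $A$ under $\mathcal E\,\mathbb P$. That problem is well posed, because $a$ has a locally Lipschitz square root. So $\mathbb E[\mathcal E\,G(x)]=\mathbb E\,G(x)$ for every bounded measurable $G$. These exponentials are total in the space of square-integrable functionals of $\beta$, and independence follows.

*Step 2: every solution is the same functional of $(x,\beta)$.* For $j>|u_0|$, let $K_j=N\cap\{|u|\le j\}$. By the Castaing selection theorem [CV, Chapter III], there are Borel maps $\iota_1,\iota_2,\dots$ on $p(K_j)$ whose values at $x$ are dense in $K_j\cap p^{-1}(x)$. For each scalar component $f$ of $F$, use McShane's formula:
$$f_j(x,z)=\min\Big\{\sup_{K_j}|f|,\ \inf_i\big[f(\iota_i(x))+C_{K_j}|z-\iota_i(x)|\big]\Big\},\qquad z\in\mathbb R^e.$$
Put $f_j=0$ when $x\notin p(K_j)$, including at the cemetery point.

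The function $f_j$ is bounded and Borel, and it is Lipschitz in $z$ uniformly in $x$. By Lemma 7, $f_j(p(u),u)=f(u)$ on $K_j$. Since $d\langle w\rangle\le I\,dt$, Picard iteration gives a solution of
$$dz=\kappa_j(x,z)\,dw+\sigma_j(x,z)\,d\beta+b_j(x,z)\,dt,\qquad z_0=u_0,$$
which is an adapted functional of $(x,\beta)$. Gronwall's inequality gives uniqueness up to any stopping time, in any filtration in which $w$ and $\beta$ are martingales.

Any solution of (4) therefore agrees with $z$ until its norm reaches $j$. These hitting times increase to $\zeta$. This proves pathwise uniqueness and gives $u=\Phi(x,\beta)$. Step 1 supplies a solution for one realisation of the product law of $(x,\beta)$. Hence $\Phi(x,\beta)$ is a solution, and a $B$-diffusion, for every realisation. Independence gives the formula for the conditional law.

*Step 3: the last assertion.* If $g^V(u_t)=0$ for almost every $t$, then $u$ solves (4) with $\sigma$ replaced by $0$. Step 2 applies to that equation and shows that $u$ is a functional of $x$.

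Conversely, if $u$ is a function of $x$, so is $v$. Given $x$, the process $v=\int\sigma(u)\,d\beta$ is then both deterministic and Gaussian with covariance $\int\sigma^2(u_t)\,dt$. This covariance must vanish. ∎

## 6. Stability, and necessity of tameness

We finish the proof of Theorem 1.

**(i)⇒(iii).** Solve (4) from $u$ and from $u'$ with the same $(x,\beta)$. Itô's formula, Lemma 7 with $K=N$, and Gronwall's inequality give
$$\mathbb E|u_t-u_t'|^2\le e^{Ct}|u-u'|^2 .$$
Given $x$, the pair $(u_t,u'_t)$ is a coupling of $\pi_t^u$ and $\pi_t^{u'}$. This proves (iii).

For the converse implications, suppose that $A$ is not tame. We construct one lift that violates both (ii) and (iii).

Let $K$ be a compact set for which (5) fails for all $r$ and $C$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$, choose smooth functions $0\le\chi_n\le1$ with maximum $1$, supported in disjoint arcs whose lengths tend to zero. By the failure of (5), there are $Z_n\in\mathcal S_K$ with
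$$\|Z_n\|_*=1,\qquad \|\chi_n(y)Z_n(x)\|_{C^n}\le2^{-n}.$$
The sum $Z(x,y)=\sum\chi_n(y)Z_n(x)$ is smooth, and $|Z(x,y)|_x\le1$. Hence
$$B=A+\sum_iZ^i(x,y)\,\partial_i\partial_y+\tfrac12\partial_y^2$$
is semi-elliptic, and it is a lift of $A$ to $M\times\mathbb T$. There are points $x_n\in K$ and $y_n,y'_n\in\mathbb T$ with
$$|y_n-y_n'|\to0,\qquad |Z(x_n,y_n)|_{x_n}\ge\tfrac12,\qquad Z(x_n,y'_n)=0. \tag{8}$$

**(ii) fails.** By (7), the vertical covariance of any splitting has the entry $1-|Z(x,y)|_x^2$. By (8), its $y$-derivative is unbounded on $K\times\mathbb T$.

**(iii) fails when $M$ is compact.** Embed $\mathbb T$ as the unit circle, and suppose (iii) holds for this lift. Fix $u,u'$ over the same point $x$. Let $\Delta_t$ be the difference of the means of $\pi_t^u$ and $\pi^{u'}_t$. Then $\Delta_0=u-u'$, and
$$\mathbb E|\Delta_t|^2\le e^{Ct}|\Delta_0|^2,\qquad \mathbb E\Delta_t=\Delta_0+t\,(b(u)-b(u'))+o(t).$$
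With $C'=C+2\operatorname{Lip}(b)$, it follows that
$$\mathbb E|\Delta_t-\Delta_0|^2\le C't\,|u-u'|^2+o(t).$$
The martingale $m$ is a function of the observed path. So Itô's product formula gives, for $\xi\in\mathbb R^d$,
$$\mathbb E\big[(\Delta_t-\Delta_0)(\xi\cdot m_t)\big]=t\,(c(u)-c(u'))\xi+o(t),\qquad \mathbb E(\xi\cdot m_t)^2=t\,a_x(\xi,\xi)+o(t).$$
Apply Cauchy–Schwarz and let $t\downarrow0$:
$$|(c(u)-c(u'))\xi|^2\le C'|u-u'|^2a_x(\xi,\xi).$$
For $u=(x_n,y_n)$ and $u'=(x_n,y_n')$, the left side is $|\xi\cdot Z(x_n,y_n)|^2$. Hence $|Z(x_n,y_n)|_{x_n}\to0$, contradicting (8). ∎

## 7. Proof of Theorem 4

The mechanism is that of Tsirelson's example [T]: information is lost through infinitely many steps that accumulate at an initial time. We detect the loss with two conditionally independent copies, as in Le Jan–Raimond [LR].

### The operators

Put $\|f\|_L=\sup_\gamma\|\partial^\gamma f\|_\infty/L_{|\gamma|}$.

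We first need bump functions of finite norm with arbitrarily short support. Let $\ell_0=\delta$ and $\ell_j=\min(\delta,2L_{j-1}/L_j)$ for $j\ge1$. Non-quasianalyticity gives $\sum\ell_j\to0$ as $\delta\to0$. By [H, Theorem 1.3.5], the convolution of the uniform densities on the intervals $[0,\ell_j]$ is smooth, and its $j$th derivative is bounded by $2^j/(\ell_0\cdots\ell_j)\le C_\delta L_j$. It is log-concave, hence positive in the interior of its support $[0,\sum\ell_j]$.

We can therefore choose closed intervals $I_n\subset(2^{-n-1},2^{-n})$, $n\ge1$, and functions $\psi_n\ge0$ that are positive exactly in the interior of $I_n$, with $\|\psi_n\|_L\le2^{-n}$.

Use coordinates $(r,x^1,x^2,x^3)$ on $\mathbb T^4$ and $(y^0,y^1)$ on $\mathbb T^2$. **The superscript of $y$ is read modulo 2.** Let $\omega_n$ be positive integers, to be chosen below, and put $\phi_n=\omega_ny^{n+1}$.

The functions $\psi_n(r)\cos\phi_n$ and $\psi_n(r)\sin\phi_n$ have finite norm, because $\sup_j\omega_n^j/L_j<\infty$ and $L_iL_j\le L_0L_{i+j}$. Once the $\omega_n$ are fixed, choose $\varepsilon_n\in(0,1]$ so that $\varepsilon_n$ times each of these norms is at most $2^{-n}$. Define $\eta=\sum\varepsilon_n\psi_n$ and
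$$\begin{aligned}
R&=\partial_3+\cos r\,\partial_1+\sin r\,\partial_2,\\
U&=\sum_n\psi_n(r)\big[\partial_{y^n}+\varepsilon_n(\cos\phi_n\,\partial_1+\sin\phi_n\,\partial_2)\big],\\
V&=\sum_n\varepsilon_n\psi_n(r)\,(-\sin\phi_n\,\partial_1+\cos\phi_n\,\partial_2).
\end{aligned}$$
Set
$$B=\tfrac12(\partial_r^2+R^2+U^2+V^2),\qquad A=\tfrac12\big(\partial_r^2+R^2+(\eta\partial_1)^2+(\eta\partial_2)^2\big).$$

The series converge in $\|\cdot\|_L$. Each vector field annihilates its own coefficients, so neither operator has first-order terms. It follows that their coefficients lie in $C\{L\}$ and that $B$ is a lift of $A$. The fields $\partial_r$, $R$, $[\partial_r,R]$ and $[\partial_r,[\partial_r,R]]$ span $T\mathbb T^4$.

Where $\eta\ne0$, the projections of $\partial_r,R,U,V$ are linearly independent. Where $\eta=0$, we have $U=V=0$. So $Tp$ is everywhere injective on the image of $g$, and $g^V\equiv0$.

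### The process

The $B$-diffusion from the origin is driven by independent Brownian motions $r,x^3,\Gamma^1,\Gamma^2$, one for each of the four fields. Lift all coordinates to $\mathbb R$.

Let $\phi_t=\phi_n(y_t)$ when $r_t\in I_n+2\pi\mathbb Z$, and let $\phi_t=0$ otherwise. Define $W$ by rotating $d\Gamma$ through the angle $\phi_t$. Then
$$d(x^1,x^2)=(\cos r,\sin r)\,dx^3+\eta(r)\,dW,$$
so the projected path is a function of $(r,x^3,W)$. Given $(r,x^3)$, Lévy's theorem shows that $W$ is a Brownian motion in the filtration of $\Gamma$. While $r\in I_n$,
$$dy^{n+1}=0,\qquad dy^n=\psi_n(r)\,d\Gamma^1=\psi_n(r)\,(\cos\phi_n,\sin\phi_n)\cdot dW. \tag{9}$$

### Choice of the frequencies

Let $\tau$ be the exit time of $r$ from $(-1,1)$. Let $J_n$ be the component of $(0,1)\setminus\bigcup_{l\ne n}I_l$ containing $I_n$. Consider a component of $\{s<\tau:r_s\in J_n\}$ during which $r$ visits $I_n$. The interval from the first to the last such visit is called a *block of level $n$*. Its *weight* is the integral of $\psi_n(r_s)^2$ over it.

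By continuity, the number $K_n$ of blocks of level $n$ is finite. Almost surely every weight is positive, because Brownian motion enters the interior of $I_n$ immediately after each of the stopping times at which a block starts. Within an excursion of $r$, consecutive blocks have levels differing by exactly one, and $y$ is constant between them.

Choose $\delta_n\in(0,1)$ and $\theta_n>0$ so small that
$$\mathbb P(K_n\delta_n>2^{-n})\le2^{-n},\qquad \mathbb P(\text{some block of level }n\text{ has weight}<\theta_n^2)\le2^{-n}.$$
These choices depend only on the functions $\psi_n$. Now choose the integers $\omega_n$ so that
$$\omega_n\theta_l\delta_l\ge1\qquad\text{whenever }|l-n|=1. \tag{10}$$

### Loss of information

Fix $t>0$ and condition on $(r,x^3)$. Almost surely $r$ has a positive excursion beginning at a time $t_0<t\wedge\tau$. The blocks of this excursion accumulate at $t_0$, and their levels tend to infinity there.

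Starting from a block close enough to $t_0$, number them $j=1,2,\dots$ *backwards* in time. Write $n_j$ for their levels and $v_j$ for their weights. By Borel–Cantelli, we may assume that they all end before $t$ and that
$$v_j\ge\theta_{n_j}^2,\qquad \sum_j\delta_{n_j}<\infty .$$

Let $Y_j$ be the value of $y^{n_j}$ at the end of block $j$, and put
$$z_j=\big(\cos(\omega_{n_j}Y_{j+1}),\ \sin(\omega_{n_j}Y_{j+1})\big).$$
The parities of the $n_j$ alternate, so (9) becomes
$$Y_j=Y_{j+2}+\sqrt{v_j}\;z_j\cdot G_j,\qquad G_j=v_j^{-1/2}\int_{\text{block }j}\psi_{n_j}(r)\,dW. \tag{11}$$
Each $G_j$ is a standard Gaussian vector, independent of everything before block $j$.

Let $\mathcal G_J$ be generated by $\Gamma|_{[0,t_0]}$ and by the increments of $W$ after the start of block $J$. These $\sigma$-fields increase to a $\sigma$-field $\mathcal G$ with respect to which all of $W$ is measurable.

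Take two copies that are conditionally independent given $\mathcal G_J$, and mark the second with primes. They share $\Gamma$ up to $t_0$. They then use independent increments of $\Gamma$ until block $J$ starts. After that they follow (11) with the same $G_J,\dots,G_1$. Consequently:

* By (9), $Y_{J+1}-Y'_{J+1}$ is Gaussian with variance at least $v_{J+1}$.
* For $j\le J$, given both copies before block $j$, the difference $Y_j-Y_j'$ is Gaussian with variance $v_j|z_j-z_j'|^2$.

A Gaussian variable $\xi$ with variance at least $1$ has a uniformly bounded density modulo $2\pi$, whatever its mean. So $\mathbb P(2|\sin(\xi/2)|<\delta)\le C_0\delta$ for an absolute constant $C_0$.

Call $j$ *bad* if $|z_j-z'_j|<\delta_{n_j}$. By (10) and the two facts above,
$$\mathbb P(J\text{ bad})\le C_0\delta_{n_J},\qquad \mathbb P(j\text{ bad},\ j+1\text{ not bad})\le C_0\delta_{n_j}\quad(j<J).$$
Considering the largest bad index gives, for all $J\ge i$,
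$$\mathbb P\big(|z_i-z_i'|<\delta_{n_i}\big)\le\gamma_i:=C_0\sum_{j\ge i}\delta_{n_j}. \tag{12}$$

By martingale convergence, the conditional laws of $z_i$ given $\mathcal G_J$ converge weakly, almost surely, to its conditional law $\lambda_i$ given $\mathcal G$. The set $\{|z-z'|<\delta_{n_i}\}$ is open. So (12), the portmanteau theorem and Fatou's lemma yield
$$\mathbb E\,(\lambda_i\otimes\lambda_i)\{z=z'\}\le\gamma_i .$$
For any $\mathcal G$-measurable $\hat z$, it follows that
$$\mathbb P(z_i=\hat z)=\mathbb E\,\lambda_i(\{\hat z\})\le\sqrt{\gamma_i}.$$

Under our conditioning, $\Psi(p\circ u)$ is $\mathcal G$-measurable, and each $z_i$ is a function of $u|_{[0,t]}$. Hence the conditional probability that $u|_{[0,t]}=\Psi(p\circ u)$ is at most $\sqrt{\gamma_i}$ for every $i$. Since $\gamma_i\to0$, it is zero. Integrating over $(r,x^3)$ completes the proof. ∎

## 8. An analytic lift with no continuous triangular form

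On $\mathbb R^3\times\mathbb T$, let $(\rho,\theta)$ be polar coordinates for $(x^1,x^2)$. Put
$$F(s)=\tfrac12(3\cos s-\cos^3s)=\tfrac98\cos s-\tfrac18\cos3s,$$
$$B=\tfrac12\big(\partial_1^2+\partial_2^2+\rho^6\partial_3^2+\partial_y^2\big)+\rho^3F(\theta-y)\,\partial_3\partial_y .$$
The coefficients are polynomial in $x$ and trigonometric in $y$. Since $|F|\le1$, the operator is semi-elliptic. It is a lift of $\frac12(\partial_1^2+\partial_2^2+\rho^6\partial_3^2)$, so Theorems 1 and 2 apply.

For $\rho>0$ the vertical covariance is $1-F(\theta-y)^2$. This has no continuous extension to $\rho=0$. By (7), no splitting has continuous coefficients.

Suppose $B$ were generated by an SDE of the form used in [CP], with any number of driving Brownian motions. The noise in $x^3$ would be $k(x)\cdot dW$ and the noise in $y$ would be $l(x,y)\cdot dW$, with $k$ and $l$ continuous and
$$|k|=\rho^3,\qquad |l|=1,\qquad k\cdot l=\rho^3F(\theta-y).$$
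As $\rho\to0$, the functions
$$G_\rho(\theta,y)=\rho^{-3}k(\rho\cos\theta,\rho\sin\theta,0)\cdot l(0,y)$$
would converge uniformly to $F(\theta-y)$. Each $G_\rho$ is the scalar product of a unit vector depending on $\theta$ with a unit vector depending on $y$. By Cauchy–Schwarz and Parseval,
$$\sum_j|\widehat G_\rho(j,-j)|\le1 .$$
But $\sum_j|\widehat F(j)|=5/4$, a contradiction. This example is therefore covered neither by the cohesive theory of [ELL] nor by the framework of [CP].
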